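\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Olo}{\mathcal{O}}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}

\begin{document}

\title{A short proof of the density property for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ugolini and Winkelmann showed that a vector bundle over a Stein manifold with the density property inherits this property as soon as some automorphism of its total space fails to respect the fibers. We give a short proof which treats all ranks at once, using only basic Stein theory and an elementary identity for Lie brackets.
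\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anders\'en--Lempert theory grew out of the discovery that every holomorphic vector field on $\C^n$, $n\ge 2$, is a limit of sums of \emph{complete} ones, that is, of fields whose flows exist for all complex times \cite{AL}. Varolin turned this phenomenon into a definition.

\begin{definition}[\cite{Var}]
Give the Lie algebra of holomorphic vector fields on a complex manifold the topology of locally uniform convergence. The manifold has the \emph{density property} if no proper closed subalgebra contains all complete fields.
\end{definition}

A Stein manifold with this property has a very large automorphism group (see \cite[Chapter 4]{For}), so one would like to know which constructions preserve it. This note gives a short proof of the following result.

\begin{theorem}[Main theorem; Ugolini and Winkelmann \cite{UW}]\label{main}
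Let $\pi:E\to X$ be a holomorphic vector bundle whose base is a Stein manifold with the density property.

Suppose that some holomorphic automorphism $\phi$ of the manifold $E$ sends two points $p,q$ of one fiber into two different fibers.

Then $E$ has the density property.
\end{theorem}

The proof in \cite{UW} is divided according to the rank. For rank at least two, the Anders\'en--Lempert theorem is carried over to the fibers by means of frames which degenerate along divisors. A computation in coordinates then shows that the fields which project to $X$ form a maximal closed subalgebra. Line bundles require a separate chain of lemmas, because $\C$ lacks the density property.

We keep the plan of adding one non-projectable field to a subalgebra adapted to the bundle, but we start from a much smaller subalgebra. It consists of the \emph{affine} vector fields, whose local flows map fibers affinely onto fibers. These are easy to approximate in every rank, and they already suffice.

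\begin{theorem}[=Theorem~\ref{generation}]
Consider a holomorphic vector bundle $E$ over a Stein manifold $X$, and a closed Lie algebra $A$ of holomorphic vector fields on $E$ which contains the affine fields and some field that does not project to $X$.

Then $A$ contains every holomorphic vector field on $E$.
\end{theorem}

The proof has two steps. A bracket identity (Lemma~\ref{multiply}) provides, for each degree, a nonzero function which multiplies all fiberwise polynomial fields of that degree into $A$. Such multipliers can be differentiated, and this forces the constant $1$ to be one of them (Lemma~\ref{unit}). Neither the Anders\'en--Lempert theorem nor any transitive group action is used.

Several ingredients come from earlier work. The use of a connection and of the Euler field, and the lowering of vanishing orders by differentiation, are taken from \cite{UW}. Proposition~\ref{incompatible} is a variant of a statement there. The computation in Lemma~\ref{multiply} is a polarized form of the one in \cite[Lemma 1]{GG}, which Grabowski and Grabowska attribute to Skryabin. Together with invariant ideals of multipliers, it is used there to describe ideals in Lie algebras of derivations. What we add is the observation that this method, applied over $\Olo(X)$ rather than $\Olo(E)$, can be iterated to reach all degrees along the fibers.

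Looking for modules inside the Lie algebra generated by complete fields is the strategy of Kaliman and Kutzschebauch \cite{KK}. Their criterion yields the density property of $X\times\C$ for a holomorphically flexible Stein manifold $X$ \cite[Theorem 3]{AFHKS}. Huang and Kutzschebauch \cite{HK} also argue degree by degree with invariant $\Olo(X)$-modules, to obtain the symplectic density property of cotangent bundles. We are not aware of a proof of Theorem~\ref{main} in its full generality other than that of \cite{UW}.

Sections \ref{sec-affine} and \ref{sec-incompatible} produce the affine fields and the non-projectable field. Sections \ref{sec-prep} and \ref{sec-lemma} contain the two lemmas, and Section~\ref{sec-main} combines them.

\section{Connections and affine vector fields}\label{sec-affine}

Throughout, $\pi:E\to X$ is a vector bundle over a Stein manifold $X$, which as usual is taken to be connected. All bundles, sections, functions and vector fields are holomorphic. We recall three standard facts: the manifold $E$ is Stein; the global sections of any vector bundle over $X$ span every fiber (Cartan's Theorem A); and $E$ admits a holomorphic connection (\cite{Ati} and Cartan's Theorem B).

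Let $D$ be the Lie algebra of all vector fields on $E$. Let $R\subset\Olo(E)$ consist of the functions which are constant on each fiber; we identify $R$ with $\Olo(X)$. Let $L\subset\Olo(E)$ consist of the functions which are affine on each fiber.

\begin{definition}
A field $Y\in D$ is \emph{affine} if, in local coordinates $x_i$ on $X$ and linear coordinates $y_j$ on the fibers,
\begin{equation}\label{affine}
Y=\sum_i f_i(x)\dd{x_i}+\sum_j\Big(g_j(x)+\sum_l g_{jl}(x)y_l\Big)\dd{y_j}.
\end{equation}
We write $P$ for the space of affine fields.
\end{definition}

This condition does not depend on the coordinates. One reads off from \eqref{affine} that $P$ is a Lie algebra and an $R$-module, and that
\[
Y(R)\subset R,\qquad Y(L)\subset L\qquad\text{for all }Y\in P.
\]
The projection $\pi_*Y=\sum_i f_i\,\partial/\partial x_i$ is a vector field on $X$, and $\pi_*$ respects brackets. The following fields are affine:
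\begin{itemize}
\item the Euler field $\Theta=\sum_j y_j\,\partial/\partial y_j$;
\item the field $\partial_s=\sum_j s_j(x)\,\partial/\partial y_j$ associated with a section $s$ of $E$, and more generally $\mu\partial_s$ for $\mu\in L$;
\item the horizontal lift $\tilde V$ of a vector field $V$ on $X$, with respect to a fixed connection.
\end{itemize}
The fields $\partial_s$ span the vertical tangent spaces and the lifts span the horizontal ones. Hence \emph{$P$ spans every tangent space of $E$}.

\begin{proposition}\label{affine-approx}
Suppose that $X$ has the density property, and let $A\subset D$ be the smallest closed Lie subalgebra containing the complete fields.

Then $P\subset A$.
\end{proposition}

\begin{proof}
If $Y\in P$ and $\pi_*Y$ is complete, then $Y$ is complete. Indeed, over an integral curve $\C\to X$ of $\pi_*Y$, the flow equation of \eqref{affine} is an inhomogeneous linear differential equation for $y$. Its solutions continue along all paths in $\C$, and therefore exist on all of $\C$. In particular, $A$ contains every vertical affine field.

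The fields $V$ on $X$ with $\tilde V\in A$ form a closed subspace which contains the complete fields. It is a Lie subalgebra, because $[\tilde V,\tilde W]-\widetilde{[V,W]}$ is vertical and affine. By the density property of $X$, all lifts lie in $A$. Finally, each affine field is a lift plus a vertical affine field.
\end{proof}

\section{Incompatible vector fields}\label{sec-incompatible}

\begin{definition}
A field $w\in D$ is \emph{$\pi$-incompatible} if $w(a)\notin R$ for some $a\in R$.
\end{definition}

Since global functions provide local coordinates on $X$, this says precisely that $w$ does not project to a vector field on $X$.

\begin{proposition}\label{incompatible}
Let $\phi$ be an automorphism of $E$, and let $p,q$ be points of one fiber whose images lie in different fibers.

Then $\phi^*P$ contains a $\pi$-incompatible field.
\end{proposition}

\begin{proof}
Choose $a\in R$ separating $\phi(p)$ from $\phi(q)$, so that $g=a\circ\phi\notin R$. Since $a$ is not constant and $\phi^*P$ spans every tangent space, there is $W\in P$ with $c=(\phi^*W)(a)\not\equiv0$. We also have $aW\in P$ and $(\phi^*(aW))(a)=gc$.

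If both $c$ and $gc$ were in $R$, then $g$ would be constant on the fibers over the dense set $\{c\ne0\}\subset X$, hence on all fibers. This is false, so $\phi^*W$ or $\phi^*(aW)$ is $\pi$-incompatible.
\end{proof}

\section{Preparations}\label{sec-prep}

\subsection{Runge approximation}

We recall a classical consequence of Cartan's Theorem B.

\begin{fact}\label{cartan}
Let $F$ be a vector bundle over a Stein manifold $M$, and let $S\subset\Gamma(M,F)$ be an $\Olo(M)$-submodule whose values span every fiber.

Then $S$ is dense in $\Gamma(M,F)$.
\end{fact}

\begin{proof}
A compact set $K\subset M$ lies in a sublevel set $\Omega$ of a strictly plurisubharmonic exhaustion function. This set is relatively compact, Stein and Runge (see \cite[Chapter V]{Hor}). Finitely many $\sigma_j\in S$ span $F$ over $\overline\Omega$. By Theorem B, any section of $F$ equals $\sum_j c_j\sigma_j$ on $\Omega$, with $c_j\in\Olo(\Omega)$. Now approximate the $c_j$ on $K$ by functions in $\Olo(M)$.
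\end{proof}

For $k\ge1$, let $P_k\subset D$ be the linear span of the fields
\[
\mu_1\cdots\mu_k\,T\qquad(\mu_1,\dots,\mu_k\in L,\ T\in P).
\]
It is an $R$-module, and the Leibniz rule gives $[P,P_k]\subset P_k$.

\begin{corollary}\label{dense}
The spaces $P_k$ together span a dense subspace of $D$.
\end{corollary}

\begin{proof}
Taylor expansion along the fibers writes any $h\in\Olo(E)$ as a locally uniformly convergent series $\sum_k h_k$, where $h_k$ is a section of $\mathrm{Sym}^kE^*$. Here $h_0\in L$. For $k\ge1$, Fact~\ref{cartan} shows that $h_k$ is a limit of sums of $k$-fold products of sections of $E^*$, and these sections belong to $L$. So the closed span of the $P_k$ contains the $\Olo(E)$-module generated by $P$. This module is dense by Fact~\ref{cartan}, applied to the tangent bundle of $E$.
\end{proof}

\subsection{Invariant modules of functions}

\begin{lemma}\label{unit}
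Let $I\ne\{0\}$ be a closed $R$-submodule of $\Olo(E)$ with $Y(I)\subset I$ for all $Y\in P$.

Then $1\in I$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and let $0_x$ be the origin of its fiber. Choose a nonzero $h\in I$ with the least possible order of vanishing at $0_x$. Since $P$ spans the tangent space there, a positive order could be lowered by applying some $Y\in P$. Hence $h(0_x)\ne0$.

For real $t$, the function
\[
z\mapsto h(e^tz)=\sum_{m\ge0}\frac{t^m}{m!}(\Theta^mh)(z)
\]
belongs to $I$, because the series converges locally uniformly on $E$. Letting $t\to-\infty$, we find that $z\mapsto h(0_{\pi(z)})$ belongs to $I\cap R$. Thus the closed ideal $I\cap R$ of $\Olo(X)$ has no common zero, and Fact~\ref{cartan} shows that it contains $1$.
\end{proof}

\section{A supporting lemma}\label{sec-lemma}

\begin{lemma}\label{multiply}
Let $A\subset D$ be a Lie subalgebra containing $P$. Let $w\in A$, $a\in R$ and $Z\in P$, and let $h\in\Olo(E)$ satisfy $hP\subset A$.

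Then $w(a)\,Z(a)^2\,hP\subset A$.
\end{lemma}

\begin{proof}
For $U,Y\in D$ put
\[
U*Y=[U,aY]-[aU,Y]=U(a)Y+Y(a)U.
\]
The last expression shows that $*$ is bilinear over $\Olo(E)$. Write $v=[w,Y]$ and $f=w(a)$. Then $[w,aY]=av+fY$ and $[w,a^2Y]=a^2v+2afY$, so that
\begin{equation}\label{identity}
\begin{split}
&[U,[w,a^2Y]]-2[aU,[w,aY]]+[a^2U,[w,Y]]\\
&\qquad=U*(av)-(aU)*v+2\,U*(fY)\\
&\qquad=2w(a)\;U*Y.
\end{split}
\end{equation}

Given $T\in P$, take
\[
U=hZ,\qquad Y=Z(a)T-\tfrac12T(a)Z.
\]
Then $U,aU,a^2U\in hP$ and $Y,aY,a^2Y\in P$, so the left side of \eqref{identity} lies in $A$. Since $Y(a)=\frac12Z(a)T(a)$, we have $U*Y=hZ(a)^2T$. Hence $w(a)Z(a)^2hT\in A$.
\end{proof}

\section{Main result}\label{sec-main}

\begin{theorem}\label{generation}
Let $A\subset D$ be a closed Lie subalgebra which contains $P$ and a $\pi$-incompatible field $w$.

Then $A=D$.
\end{theorem}

\begin{proof}
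Choose $a\in R$ with $w(a)\notin R$. There is a section $s$ of $E$ with $\partial_s(w(a))\not\equiv0$. As $a$ is not constant, there is also $Z\in P$ with $Z(a)\not\equiv0$. Since $E$ is connected,
\[
u=\partial_s(w(a))\,Z(a)^2\not\equiv0.
\]

For $\mu\in L$, the field $w_\mu=[\mu\partial_s,w]$ lies in $A$. From $\partial_sa=0$ we get $w_\mu(a)=\mu\,\partial_s(w(a))$. Lemma~\ref{multiply}, applied to $w_\mu$, therefore gives
\[
hP\subset A\ \Longrightarrow\ u\mu hP\subset A\qquad(h\in\Olo(E),\ \mu\in L).
\]
Starting from $h=1$ and applying this $k$ times, we obtain $u^kP_k\subset A$.

Now fix $k\ge1$ and let
\[
I=\{h\in\Olo(E):hP_k\subset A\}.
\]
This is a closed $R$-module, and it is nonzero because $u^k\in I$. For $h\in I$, $Y\in P$ and $v\in P_k$ we have
\[
Y(h)\,v=[Y,hv]-h[Y,v]\in A,
\]
so $Y(h)\in I$. By Lemma~\ref{unit}, $1\in I$, which means that $P_k\subset A$. Since $k$ was arbitrary and $A$ is closed, Corollary~\ref{dense} gives $A=D$.
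\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A\subset D$ be the smallest closed Lie subalgebra containing the complete fields. By Proposition~\ref{affine-approx}, $P\subset A$. Pullback by $\phi$ is a continuous automorphism of $D$ which preserves completeness, so $\phi^*P\subset A$ as well. By Proposition~\ref{incompatible}, $A$ contains a $\pi$-incompatible field. Theorem~\ref{generation} now yields $A=D$.
\end{proof}

\end{document}
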